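\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\trees}{\mathsf{T}}
\newcommand{\seqs}{\mathsf{S}}
\newcommand{\mult}{\mathsf{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lrw}{\operatorname{lrw}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\buch}{\psi_0(\Omega_\omega)}
\newcommand{\pica}{\Pi^1_1\textsf{-CA}_0}

\begin{document}

\title[Maximal order types for graph classes]{Maximal order types for\\ labelled well quasi ordered graph classes}
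\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hereditary class of finite graphs is \emph{labelled well quasi ordered} if the induced subgraph relation is a well quasi order even when the vertices carry labels from a finite set. By recent work of Dumas and Lopez and of Duron, M\"ahlmann, and Toru\'nczyk, two labels suffice to test this, and all such classes have bounded clique-width.

We determine how large these well quasi orders can be. The supremum of their maximal order types is Buchholz's ordinal $\buch$, the proof-theoretic ordinal of $\pica$, and it is not attained.

For classes of bounded linear clique-width, the supremum drops to $\varepsilon_0$. Once labels are taken into account, this threshold characterizes bounded linear clique-width, and the largest value at linear rank-width $w$ is exactly a tower of $2w+2$ omegas.
\end{abstract}

\maketitle

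\section{Introduction}

A quasi order is a \emph{well quasi order} (wqo) if it admits no \emph{bad sequence}, that is, no infinite sequence $x_0,x_1,\dots$ with $x_i\nleq x_j$ for all $i<j$. Finite graphs do not form a wqo under the induced subgraph relation, as the cycles show. The paths do form one, but only until we mark their endpoints. This leads to a more robust notion.

All our graphs are finite, simple, and nonempty. A class is \emph{hereditary} if it is closed under induced subgraphs. We identify a natural number $q$ with $\{0,\dots,q-1\}$.

\begin{definition}[Labelled classes]
For a class $\cC$ of graphs and $q\geq1$, let $\cC[q]$ consist of the graphs in $\cC$ together with a labelling of their vertices by elements of $q$. We write $G\leq H$ if there is an \emph{embedding}, i.e., a label preserving isomorphism from $G$ onto an induced subgraph of $H$. The class $\cC$ is \emph{labelled well quasi ordered} (lwqo) if $\cC[q]$ is a wqo for every $q$.
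\end{definition}

The study of such classes goes back to Pouzet (cf.~\cite{Pouzet72,Pouzet24}). For graphs, his conjecture that two labels suffice has recently been proved, together with a conjecture of Daligault, Rao, and Thomass\'e (cf.~\cite{DRT}).

\begin{theorem}[{\cite[Theorems~1.3 and~1.4]{DMT}, building on \cite{DL}}]\label{thm:DMT}
Let $\cC$ be a hereditary class such that $\cC[2]$ is a wqo. Then $\cC$ has bounded clique-width and is lwqo.
\end{theorem}

We are interested in the quantitative side of this theory. A map $f\colon X\to Y$ between quasi orders is a \emph{quasi-embedding} if $f(x)\leq f(x')$ implies $x\leq x'$. By a theorem of de Jongh and Parikh (cf.~\cite{dJP}), there is a largest ordinal that quasi-embeds into a given wqo $X$. It is called the \emph{maximal order type} or \emph{ordinal length} $o(X)$. If $X$ quasi-embeds into a wqo $Y$, then $X$ is a wqo with $o(X)\leq o(Y)$. For an lwqo class $\cC$, we consider both $o(\cC)=o(\cC[1])$ and
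\[
o^+(\cC):=\sup\nolimits_{q}\,o(\cC[q]).
\]

A hereditary lwqo class is determined by finitely many forbidden induced subgraphs (cf.~\cite{Pouzet72} and \cite[Proposition~3]{DRT}). So there are only countably many such classes, and some countable ordinal bounds all their maximal order types. \emph{Which ordinal is the least bound?} Individual values have been computed; for instance, Pouzet and Sobrani obtained $\Gamma_0$ for the series-parallel posets (cf.~\cite{PS}). To our knowledge, the general question has been open, and no explicit bound has been recorded. The answer comes from Friedman's gap condition. Our trees are finite and rooted, with the root drawn on top.

\begin{definition}[Gap embeddings]\label{def:gap}
Let $\trees_n$ consist of the trees with a labelling $l$ of their nodes by elements of $n$. A \emph{gap embedding} $f\colon S\to T$ is a label preserving map on nodes with the following properties. If $x$ is a child of $y$, then $f(x)$ lies strictly below $f(y)$. Writing $x^f$ for the child of $f(y)$ on the path to $f(x)$, we also demand that
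\begin{enumerate}[label=\roman*)]
\item distinct children $x$ of $y$ yield distinct nodes $x^f$,
\item all nodes on the path from $x^f$ to $f(x)$ have a label $\geq l(x)$.
\end{enumerate}
We order $\trees_n$ by the existence of gap embeddings.
\end{definition}

Condition~i) amounts to the usual requirement that $f$ is injective and preserves nearest common ancestors. Let $\buch$ be Buchholz's ordinal (cf.~\cite{Buchholz}), the proof-theoretic ordinal of $\pica$.

\begin{theorem}[Friedman, cf.~\cite{Simpson}]\label{thm:Friedman}
Each $\trees_n$ is a wqo. The ordinals $\theta_n:=o(\trees_n)$ lie strictly below $\buch$ and have this ordinal as their supremum.
\end{theorem}

Here, the strict bound holds because $\pica$ proves, for each fixed $n$, that $\trees_n$ is a wqo. The supremum comes from Friedman's quasi-embeddings of initial segments of the notation system into the orders $\trees_n$ (see also \cite{Freund}). We can now state our main result.

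\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}[label=\alph*)]
\item Every hereditary lwqo class $\cC$ satisfies $o(\cC)\leq o^+(\cC)<\buch$. For every $\alpha<\buch$, there is such a class with $o(\cC)>\alpha$.
\item A hereditary lwqo class $\cC$ has bounded linear clique-width if and only if $o^+(\cC)<\varepsilon_0$. For every $\alpha<\varepsilon_0$, there is such a class of bounded linear clique-width with $o(\cC)>\alpha$.
\end{enumerate}
\end{theorem}

The upper bound in~a) extends to posets, permutations, and other binary structures (Corollary~\ref{cor:binary}). We do not know whether the equivalence in~b) remains true with $o$ in place of $o^+$.

Finer bounds are best expressed in terms of \emph{rank-width} and \emph{linear rank-width}, which we recall in Section~\ref{sec:codes}. A class has bounded rank-width exactly if it has bounded clique-width (cf.~\cite{OS}), and the same argument applies to the linear versions. Put $\omega_0:=1$ and $\omega_{n+1}:=\omega^{\omega_n}$.

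\begin{theorem}\label{thm:width}
Let $w\geq1$.
\begin{enumerate}[label=\alph*)]
\item Every hereditary lwqo class of rank-width at most $w$ satisfies $o^+(\cC)\leq\theta_{w+4}$. Some such class of rank-width at most $w+1$ satisfies $o^+(\cC)\geq\theta_w$.
\item Every hereditary lwqo class of linear rank-width at most $w$ satisfies $o^+(\cC)\leq\omega_{2w+2}$. Equality holds for some such class.
\end{enumerate}
\end{theorem}

The closest earlier work is due to Lopez (cf.~\cite{Lopez}) and to Dumas and Lopez (cf.~\cite{DL}). They already use gap embeddings to prove that classes of bounded clique-width are lwqo, with encodings that come from factorizations over a finite monoid. An analysis of their proofs may well yield the upper bounds $\buch$ and $\varepsilon_0$. We use \emph{linked} decompositions instead, which lets the cut-rank itself serve as the gap label. This is what makes the bounds in Theorem~\ref{thm:width} depend on the width alone.

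Linked decompositions are a standard tool for minors and vertex-minors (cf.~\cite{RS,GGW,Oum}), where the part of a graph between two cuts can be removed by contractions or local complementations. Induced subgraphs offer no such operation. We show in Section~\ref{sec:codes} that the lwqo property is a substitute: along a branch, the connection between cuts of equal rank can degenerate only boundedly often. Section~\ref{sec:types} contains the proofs of both theorems. Other characterizations of bounded linear clique-width, by transductions and by modular decomposition, can be found in \cite{BO,BOV}.

\section{Basic properties of labels and gap conditions}

For a quasi order $X$, let $X^*$ be the set of finite sequences with Higman's order. Let $\mult(X)$ be the set of finite multisets, where $s\leq t$ means that the members of $s$ can be mapped injectively to larger or equal members of $t$. Products and these two constructions preserve wqos (cf.~\cite{Higman}). We use the following values (cf.~\cite{dJP,Schmidt,Weiermann}).

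\begin{theorem}\label{thm:known}
Let $X$ and $Y$ be nonempty wqos with maximal order types below $\varepsilon_0$. Then $o(X\times Y)$ is the natural product of $o(X)$ and $o(Y)$, and
\[
o(X^*)=\omega^{\omega^{-1+o(X)}},\qquad o(\mult(X))=\omega^{o(X)}.
\]
Here, $-1+\alpha$ denotes $\alpha-1$ for finite $\alpha$, and $\alpha$ otherwise.
\end{theorem}

Note also that removing a least element does not change an infinite maximal order type.

\subsection{Adding and removing labels}

We start with two well-known closure properties.

\begin{lemma}\label{lem:closure}
Let $\cC$ be lwqo and let $m\in\mathbb N$. Then the following are lwqo:
\begin{enumerate}[label=\alph*)]
\item the class of induced subgraphs of members of $\cC$,
\item the class of graphs obtained from members of $\cC$ by adding at most $m$ vertices with arbitrary neighbourhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
For~a), extend a $q$-labelled induced subgraph to a graph from $\cC$ and give the label $q$ to the additional vertices. This is a quasi-embedding into $\cC[q+1]$. For~b), number the added vertices. Record in the label of each old vertex to which of them it is adjacent, and record separately the labelled graph that they induce. This is a quasi-embedding into the product of $\cC[q2^m]$ with a finite antichain.
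\end{proof}

At the price of enlarging the class, we can dispense with labels.

\begin{lemma}\label{lem:unlabel}
For every lwqo class $\cD$ and every $q$, there are a hereditary lwqo class $\cC$ and a quasi-embedding $\cD[q]\to\cC$. If $\cD$ has bounded linear rank-width, then so has $\cC$.
\end{lemma}

\begin{proof}
For $G\in\cD[q]$, let $G'$ arise by adding vertices $z_0,\dots,z_{q-1}$, where $z_i$ is adjacent exactly to the vertices with label $i$, and then forgetting the labels. By Lemma~\ref{lem:closure}, the induced subgraphs of the graphs $G'$ form a wqo. Since cycles of different lengths are incomparable, there is $L\geq3$ such that no $G'$ has an induced cycle of length $\geq L$.

Let $G''$ arise from $G'$ by attaching, for each $i<q$, a cycle $Z_i$ of length $L+i$ that consists of $z_i$ and new vertices. Then $Z_i$ is the only induced cycle of this length in $G''$. Hence, an embedding $G''\to H''$ maps each $Z_i$ onto $Z_i$, and therefore $G$ into $H$. It preserves labels, since a vertex of $G$ or $H$ has label $i$ exactly if it has a neighbour in $Z_i$.

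Let $\cC$ consist of the induced subgraphs of the graphs $G''$. It is lwqo by Lemma~\ref{lem:closure}. The last claim holds because adding a vertex increases linear rank-width by at most one, and deleting a vertex does not increase it.
\end{proof}

\subsection{Decorated trees}

Our codes will store finite information that does not take part in the gap condition.

\begin{definition}
For a finite set $\Sigma$, let $\trees_n(\Sigma)$ consist of the trees in $\trees_n$ together with \emph{decorations} $d(x)\in\Sigma$ for all nodes and $e(x)\in\Sigma$ for all nodes other than the root. We write $S\leq T$ if there is a gap embedding $f\colon S\to T$ that satisfies $d(f(x))=d(x)$ and $e(x^f)=e(x)$ wherever these are defined.
\end{definition}

One should think of $e(x)$ as sitting on the edge between $x$ and its parent. The cost of decorations does not depend on $\Sigma$:

\begin{lemma}\label{lem:decorated}
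There is a quasi-embedding $\trees_n(\Sigma)\to\trees_{n+3}$.
\end{lemma}

\begin{proof}
Assume $\Sigma=\{1,\dots,N-1\}$. Given $S$, we build $\hat S$ as follows. Between each node $x$ and its parent, insert a node $s_x$ with label $n$. At each old node $x$, attach a path of $d(x)$ nodes with label $n+1$ and a path of $N-d(x)$ nodes with label $n+2$. At each $s_x$, do the same with $e(x)$ in place of $d(x)$.

Let $g\colon\hat S\to\hat T$ be a gap embedding. The old nodes are those with labels below $n$, so $g$ restricts to a label preserving map $f\colon S\to T$. Let $x$ be a child of $y$ in $S$. By the gap condition, no old node lies strictly between $f(y)$ and $g(s_x)$. Hence, $g(s_x)=s_{x'}$ for a child $x'$ of $f(y)$ in $T$, and distinct $x$ yield distinct $x'$. The old node $f(x)$ lies below $s_{x'}$, and all labels on the path from $x'$ to $f(x)$ are at least $l(x)$. So $f$ is a gap embedding with $x^f=x'$.

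Now let $z$ be an old node or a node $s_x$, and consider one of the two paths attached at $z$. By the gap condition, the image of its top node is reached from $g(z)$ through nodes with labels above $n$. Thus, the whole path is mapped into the path with the same label that is attached at $g(z)$. If $i$ and $i'$ are the decorations coded at $z$ and $g(z)$, we obtain $i\leq i'$ and $N-i\leq N-i'$. Hence, $i=i'$.
\end{proof}

\subsection{Decorated sequences}

For linear rank-width, we need the one-dimensional version.

\begin{definition}
Let $\Sigma$ be finite and $r\colon\Sigma\to\{1,\dots,w\}$. The order $\seqs(\Sigma,r)$ consists of the finite sequences over $\Sigma$. We write $s\leq t$ if there is a strictly increasing $f\colon|s|\to|t|$ such that, with the convention $f(|s|):=|t|$, all $i<|s|$ satisfy
\begin{enumerate}[label=\roman*)]
\item $s_i=t_{f(i)}$,
\item $r(t_k)\geq r(s_i)$ whenever $f(i)<k<f(i+1)$.
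\end{enumerate}
\end{definition}

The next proof splits a sequence at its smallest members, a technique used for gap sequences by Sch\"utte and Simpson (cf.~\cite{SS}) and by Uftring (cf.~\cite{Uftring}).

\begin{lemma}\label{lem:sequences}
The order $\seqs(\Sigma,r)$ is a wqo with $o(\seqs(\Sigma,r))<\omega_{2w+1}$.
\end{lemma}

\begin{proof}
We use induction on $w$. For $w=0$, there is only the empty sequence. For $w>0$, put $\Sigma_1:=r^{-1}(1)$ and $X:=\seqs(\Sigma\setminus\Sigma_1,r-1)$, so that $o(X)<\omega_{2w-1}$. We may assume that $\Sigma_1$ is nonempty, and we order it by equality. Each sequence has a unique form $u_0\sigma_0\cdots u_{m-1}\sigma_{m-1}u_m$ with \emph{blocks} $u_i\in X$ and letters $\sigma_i\in\Sigma_1$. We send it to
\[
\bigl(\langle(u_0,\sigma_0),\dots,(u_{m-1},\sigma_{m-1})\rangle,\,u_m\bigr)\in(X\times\Sigma_1)^*\times X.
\]
If the image of $s$ is at most that of $t$, the witnesses combine into a strictly increasing map with~i). Condition~ii) is trivial when $s_i\in\Sigma_1$. Otherwise, $s_i$ belongs to a block. The positions skipped after $f(i)$ then lie in the block of $t$ that contains $f(i)$, where~ii) holds by the order on $X$. So we have a quasi-embedding. The ordinals $\omega_{2w-1}$ and $\omega_{2w+1}$ are closed under natural products, and the claim follows from Theorem~\ref{thm:known}.
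\end{proof}

\section{Coding graphs by trees with gap condition}\label{sec:codes}

The goal of this section is the following result.

\begin{theorem}\label{thm:coding}
Let $\cC$ be a hereditary lwqo class of rank-width at most $w$. For every $q$, there are a finite set $\Sigma$ and a quasi-embedding $\cC[q]\to\trees_{w+1}(\Sigma)$.
\end{theorem}

Let $G$ be a graph with vertex set $V$ and adjacency matrix $M$ over $\mathbb F_2$. For disjoint $X,Y\subseteq V$, let $\rk(X,Y)$ be the rank of the submatrix $M[X,Y]$. The \emph{cut-rank} $\rho(X):=\rk(X,V\setminus X)$ is symmetric and submodular (cf.~\cite{OS}). In particular, we have
\[
\rho(X\cap Y)+\rho(X\cup Y)\leq\rho(X)+\rho(Y)
\]
for all $X,Y\subseteq V$.

\begin{definition}
A \emph{decomposition} of $G$ is a tree with $V$ as its set of leaves, in which each inner node has exactly two children, a left and a right one. For a node $x$, let $A_x$ be the set of leaves at or below $x$, and put $\rho(x):=\rho(A_x)$. The \emph{width} is the maximum of these numbers. A decomposition is \emph{linear} if all right children are leaves. Its leftmost branch is then called the \emph{spine}. The \emph{rank-width} of $G$ is the least width of a decomposition, and the \emph{linear rank-width} $\lrw(G)$ is the least width of a linear one.

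A node $x$ is \emph{linked} if the following holds for every ancestor $y$ of $x$: whenever $A_x\subseteq Z\subseteq A_y$, some node $z$ on the path from $x$ to $y$, ends included, satisfies $\rho(z)\leq\rho(Z)$.
\end{definition}

The sets $A_x$ along a spine are the initial segments of an enumeration of $V$. Equivalently, therefore, $\lrw(G)$ is the least bound on the cut-ranks of the initial segments of an enumeration.

\begin{lemma}\label{lem:linked}
Every graph has
\begin{enumerate}[label=\alph*)]
\item a decomposition of least width in which all nodes are linked,
\item a linear decomposition of width $\lrw(G)$ in which all spine nodes are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Geelen, Gerards, and Whittle proved that every integer-valued symmetric submodular function has a linked branch-decomposition of least width (cf.~\cite[Theorem~2.1]{GGW}). For~a), apply this to $\rho$ and create a root by subdividing an edge. The condition is trivial when $y$ is the root, since $\rho(V)=0$.

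Claim~b) is also known (cf.~\cite{KKKO}), and we recall the argument. Among the enumerations $v_1,\dots,v_n$ of least width, with initial segments $P_k:=\{v_1,\dots,v_k\}$, choose one that minimizes $\sum_k\rho(P_k)$. Let $Z$ have least cut-rank among the sets with $P_i\subseteq Z\subseteq P_j$, and suppose $\rho(Z)<\rho(P_k)$ for all $i\leq k\leq j$. List first $Z$ and then $V\setminus Z$, each in the old order. The new initial segment that ends in $v_k$ is $P_k\cap Z$ for $v_k\in Z$, and $P_k\cup Z$ otherwise. It equals $P_k$ unless $i<k\leq j$. In that case, both $P_k\cap Z$ and $P_k\cup Z$ have cut-rank at least $\rho(Z)$. By submodularity, both have cut-rank at most $\rho(P_k)$. For the last element of $Z$, the new segment is $Z$ itself, so the cut-rank drops strictly. This contradicts our choice.
\end{proof}

The next proposition is where the lwqo property enters. Auxiliary graphs whose long paths yield bad sequences also occur in \cite{Lopez,DL}, and a related use of well quasi ordering for well-linked sets can be found in \cite{DMT}.

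\begin{proposition}\label{prop:key}
For every hereditary lwqo class $\cC$ and every $r\geq1$, there is a number $K(r)$ with the following property. Let $G\in\cC$ and $X_0\subseteq\dots\subseteq X_{K(r)}\subseteq V$ satisfy $\rk(X_i,V\setminus X_{i+1})<r$ for all $i<K(r)$. Then there is a set $Z$ with $X_0\subseteq Z\subseteq X_{K(r)}$ and $\rho(Z)<r$.
\end{proposition}

\begin{proof}
Given $G\in\cC$ and maps $a,b\colon V\to\mathbb F_2^r$, let $D(a,b)$ be the digraph on $V$ with an arc from $u$ to $v\neq u$ whenever $M[u,v]\neq a(u)\cdot b(v)$. We claim that some $L\geq1$ bounds all finite distances in all these digraphs.

Otherwise, we find an infinite sequence of shortest directed paths with strictly increasing positive lengths. For each of them, take the subgraph induced by its vertices in the underlying graph from $\cC$. Label a vertex $u$ by $a(u)$, by $b(u)$, and by the information whether it is the first, the last, or an inner vertex. An embedding between two of these labelled graphs maps arcs to arcs and preserves both ends. It cannot go from a shorter path to a longer one, as the latter would then not be shortest. So we have a bad sequence in $\cC[3\cdot4^r]$, a contradiction.

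By Ramsey's theorem, we can choose $K(r)$ such that every colouring of the pairs from $\{0,\dots,K(r)\}$ with $r$ colours has a homogeneous set of size $L+1$. Given sets $X_i$ as in the statement, we have $\rk(X_i,V\setminus X_j)<r$ for all $i<j$. Hence, there are a subchain $Y_0\subseteq\dots\subseteq Y_L$ and a number $s<r$ with
\[
\rk(Y_i,V\setminus Y_j)=s\qquad\text{for all }i<j\leq L.
\]
Pick $R\subseteq Y_0$ and $S\subseteq V\setminus Y_L$ of size $s$ such that $M[R,S]$ is invertible. Put
\[
a(u):=M[u,S]\,M[R,S]^{-1},\qquad b(v):=M[R,v],
\]
padded with zeros to length $r$. For $i<L$, the matrix $M[Y_i,V\setminus Y_{i+1}]$ has rank $s$ and contains $M[R,S]$. Its entries are therefore given by $M[u,v]=a(u)\cdot b(v)$. This means that every arc of $D(a,b)$ that starts in $Y_i$ ends in $Y_{i+1}$.

Let $Z$ be the set of vertices that are reachable from $Y_0$ in $D(a,b)$. Each of them is reached in at most $L$ steps, so $Y_0\subseteq Z\subseteq Y_L$. As no arc leaves $Z$, we have $M[u,v]=a(u)\cdot b(v)$ for all $u\in Z$ and $v\notin Z$. Thus, $\rho(Z)\leq s<r$.
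\end{proof}

Next, we describe a graph by linear algebra along a decomposition. For $u\in A_x$, write $u|_x$ for the row $M[u,V\setminus A_x]$. These rows span a space $W_x$ of dimension $\rho(x)$. If $y$ is at or above $x$, then restriction of rows gives a linear map
\[
\pi_{xy}\colon W_x\to W_y,\qquad\pi_{xy}(u|_x)=u|_y,
\]
of rank $\rk(A_x,V\setminus A_y)$. We have $\pi_{yz}\circ\pi_{xy}=\pi_{xz}$. If $y$ has the left child $x$ and the right child $x'$, there is a bilinear form $\beta_y$ on $W_x\times W_{x'}$ with
\[
\beta_y(u|_x,v|_{x'})=M[u,v].
\]
It is well defined, since a linear dependence between rows $u|_x$ holds in particular in the columns from $A_{x'}$, and symmetrically.

\begin{definition}
Given a node $x$, consider its nearest proper ancestor $y$ with $\rho(y)\leq\rho(x)$. If this node exists and satisfies $\rho(y)=\rho(x)$, we call it the \emph{anchor} of $x$. Starting from the root, we define an \emph{index} $j(x)$ and an ordered basis of $W_x$:
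\begin{enumerate}[label=\roman*)]
\item If $x$ has no anchor, put $j(x):=0$ and choose any basis.
\item If $x$ has the anchor $y$ and $\pi_{xy}$ is bijective, put $j(x):=j(y)$ and take the preimage of the basis of $W_y$.
\item If $x$ has the anchor $y$ and $\pi_{xy}$ is not bijective, put $j(x):=j(y)+1$ and choose any basis.
\end{enumerate}
\end{definition}

All coordinates and matrices below refer to these bases.

\begin{lemma}\label{lem:identity}
Let $y$ be at or above $x$, with $\rho(x)=\rho(y)$ and $j(x)=j(y)$. If all nodes $z$ between them satisfy $\rho(z)\geq\rho(x)$, then $\pi_{xy}$ is given by the identity matrix.
\end{lemma}

\begin{proof}
We reach $y$ from $x$ by repeatedly passing to the anchor. The index never increases in this process, so it is constant. Hence, every step falls under case~ii).
\end{proof}

\begin{lemma}\label{lem:index}
Let $\cC$ be a hereditary lwqo class and $w\in\mathbb N$. The indices are uniformly bounded over all decompositions of graphs from $\cC$ that have width at most $w$ and are as in Lemma~\ref{lem:linked}~a) or~b).
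\end{lemma}

\begin{proof}
Let $x$ be a linked node and $r:=\rho(x)$. For $r=0$, case~iii) cannot occur, and we get $j(x)=0$. For $r\geq1$, suppose $j(x)\geq K(r)$. If we repeatedly pass to the anchor, starting from $x$, then at least $K(r)$ steps fall under case~iii). Put $x_0:=x$ and let $x_i$ be the upper end of the $i$-th such step. Each map $\pi_{x_ix_{i+1}}$ has rank below $r$. Proposition~\ref{prop:key} yields a set $Z$ between $A_{x}$ and $A_{x_{K(r)}}$ with $\rho(Z)<r$. However, all nodes on the path from $x$ to $x_{K(r)}$ have cut-rank at least $r$, by the definition of anchors. This is impossible for a linked node. So $j(x)<K(r)$.

It remains to consider the nodes off the spine in case~b). Their anchors, if they exist, lie on the spine, so the bound increases by at most one.
\end{proof}

\begin{definition}
Let $G$ be a labelled graph with a decomposition and bases as above. Then $\code(G)$ is the decomposition tree with labels $l(x):=\rho(x)$ and the following decorations:
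\begin{enumerate}[label=\roman*)]
\item $d(x)$ records $j(x)$ and whether $x$ is a leaf. For a leaf $x=v$, it also records the label of the vertex $v$ and the coordinates of $v|_x$. For an inner node, it records the matrix of $\beta_x$.
\item $e(x)$ records whether $x$ is the left or the right child of its parent $y$, the numbers $\rho(x)$ and $j(x)$, and the matrix of $\pi_{xy}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:code}
If $\code(G)\leq\code(H)$, then $G\leq H$.
\end{proposition}

\begin{proof}
Let $f$ witness the assumption. It restricts to an injective and label preserving map from the vertices of $G$ to those of $H$. Let $x$ be a child of $y$. The nodes $x$, $f(x)$, and $x^f$ have the same cut-rank and the same index, because $f$ respects $l$, $d$, and $e$. By the gap condition and Lemma~\ref{lem:identity}, it follows that $\pi_{f(x)\,x^f}$ is given by the identity matrix.

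We show by induction from the leaves that $u|_x$ and $f(u)|_{f(x)}$ have the same coordinates, for all $u\in A_x$. At a leaf, this holds by $d(x)=d(f(x))$. If it holds for a child $x$ of $y$, then the previous paragraph gives
\begin{equation}\label{eq:coord}
u|_x\text{ and }f(u)|_{x^f}\text{ have the same coordinates, for all }u\in A_x.
\end{equation}
Since $\pi_{xy}$ and $\pi_{x^f\,f(y)}$ have the same matrix, the claim follows for $y$.

Finally, consider distinct vertices of $G$ with nearest common ancestor $y$. Call them $u$ and $v$, where $u$ belongs to the left child $x$ and $v$ to the right child $z$. Then $x^f$ and $z^f$ are the left and the right child of $f(y)$. The forms $\beta_y$ and $\beta_{f(y)}$ have the same matrix. With \eqref{eq:coord}, we get
\[
M_G[u,v]=\beta_y(u|_x,v|_z)=\beta_{f(y)}(f(u)|_{x^f},f(v)|_{z^f})=M_H[f(u),f(v)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
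Equip each $G\in\cC[q]$ with a decomposition as in Lemma~\ref{lem:linked}~a). The labels of $\code(G)$ lie in $\{0,\dots,w\}$. By Lemma~\ref{lem:index}, the decorations come from a finite set $\Sigma$ that does not depend on $G$. Now apply Proposition~\ref{prop:code}.
\end{proof}

\section{Maximal order types}\label{sec:types}

We now prove Theorems~\ref{thm:main} and~\ref{thm:width}.

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
A hereditary lwqo class $\cC$ of rank-width at most $w$ satisfies $o^+(\cC)\leq\theta_{w+4}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:coding} and Lemma~\ref{lem:decorated}, each $\cC[q]$ quasi-embeds into $\trees_{w+4}$.
\end{proof}

\begin{proposition}\label{prop:upperlinear}
A hereditary lwqo class $\cC$ of linear rank-width at most $w\geq1$ satisfies $o^+(\cC)\leq\omega_{2w+2}$.
\end{proposition}

\begin{proof}
Let $X$ be the set of connected members of $\cC[q]$. Equip $G\in X$ with a decomposition as in Lemma~\ref{lem:linked}~b), and let $x_0,\dots,x_n$ be its spine, from the leaf to the root. Let the letter $s_i$ record $\rho(x_i)$ and $d(x_i)$. For $i>0$, let it also record the decorations $e$ of both children of $x_i$, as well as $\rho$ and $d$ of the right child. By Lemma~\ref{lem:index}, all letters come from one finite set $\Sigma$. Put $r(s_i):=\max(\rho(x_i),1)$. Since $G$ is connected, we have $r(s_i)=\rho(x_i)$ for $i<n$.

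Assume that $f$ witnesses $s\leq t$ in $\seqs(\Sigma,r)$, where $t$ is the sequence of a graph $H\in X$ with spine nodes $y_k$. Send $x_i$ to $y_{f(i)}$. For $i>0$, send the right child of $x_i$ to the right child of $y_{f(i)}$. This respects labels and decorations, since $s_i=t_{f(i)}$. For $i<n$ and $f(i)<k<f(i+1)$, the node $y_k$ is not the root, so
\[
\rho(y_k)=r(t_k)\geq r(s_i)=\rho(x_i).
\]
Hence, $\code(G)\leq\code(H)$, and Proposition~\ref{prop:code} gives $G\leq H$. By Lemma~\ref{lem:sequences}, we conclude $o(X)<\omega_{2w+1}$.

Passing from a graph to the multiset of its components is a quasi-embedding $\cC[q]\to\mult(X)$. So Theorem~\ref{thm:known} yields $o(\cC[q])\leq\omega^{o(X)}<\omega_{2w+2}$.
\end{proof}

The general bound is not specific to graphs. For a class $\cR$ of finite relational structures, define $\cR[q]$, the lwqo property, and $o^+(\cR)$ as before.

\begin{corollary}\label{cor:binary}
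Let $\cR$ be an lwqo class of finite structures with finitely many unary and binary relations. Then $o^+(\cR)<\buch$.
\end{corollary}

\begin{proof}
We may assume that all relations $R_1,\dots,R_m$ are binary. For $A\in\cR$, let $G(A)$ be the graph on $A\times\{*,0,\dots,m\}$ with the following edges: $(v,*)$ is joined to $(v,0),\dots,(v,m)$, and for $i\geq1$, the vertex $(u,0)$ is joined to $(v,i)$ whenever $R_i(u,v)$ holds. An embedding $A\to A'$ induces an embedding $G(A)\to G(A')$. Collecting the labels of all copies of $v$ into one label shows that the graphs $G(A)$ form an lwqo class. So its hereditary closure $\cC$ is lwqo as well.

Given $A\in\cR[q]$, label $(v,i)$ by $i$ and the label of $v$. An embedding between two such graphs sends $(v,*)$ to some $(f(v),*)$, and hence $(v,i)$ to $(f(v),i)$. Then $f$ is an embedding of labelled structures. We obtain $o^+(\cR)\leq o^+(\cC)$. Now apply Theorem~\ref{thm:DMT}, Proposition~\ref{prop:upper}, and Theorem~\ref{thm:Friedman}.
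\end{proof}

\subsection{Lower bounds}

We first translate trees with gap condition back into graphs.

\begin{proposition}\label{prop:lower}
For every $n\geq1$, there are a hereditary lwqo class $\cC$ of rank-width at most $n+1$ and a quasi-embedding $\trees_n\to\cC[n+2]$.
\end{proposition}

\begin{proof}
Let $T\in\trees_n$. We say that $z$ is \emph{visible} from $x$ if $z$ is at or below $x$ and $l(z)$ is the least label on the path from $x$ to $z$. The graph $G(T)$ has vertices $x$ and $p_x$ for each node $x$, and a vertex $s_x$ for each node other than the root. Its edges join
\begin{enumerate}[label=\roman*)]
\item $x$ to $p_x$,
\item $s_x$ to $p_y$, where $y$ is the parent of $x$,
\item $s_x$ to every node that is visible from $x$.
\end{enumerate}
Let $\cC$ be the hereditary closure of these graphs.

For the quasi-embedding, give the labels $l(x)$, $n$, and $n+1$ to $x$, $p_x$, and $s_x$, respectively. An embedding $\varphi\colon G(S)\to G(T)$ restricts to a label preserving map $f$ on nodes. By~i), we have $\varphi(p_y)=p_{f(y)}$. If $x$ is a child of $y$, then~ii) gives $\varphi(s_x)=s_{x'}$ for a child $x'$ of $f(y)$, and distinct $x$ yield distinct $x'$. Since $x$ is visible from itself, $f(x)$ is visible from $x'$ by~iii). So $f$ is a gap embedding.

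Next, we show that $\cC$ is lwqo. Given any $q$-labelling of $G(T)$, let $d(x)$ record the labels of $x$ and $p_x$, and let $e(x)$ record the label of $s_x$. If $f$ witnesses $S\leq T$ for the resulting decorated trees, consider the map
\[
x\mapsto f(x),\qquad p_x\mapsto p_{f(x)},\qquad s_x\mapsto s_{x^f}.
\]
It is injective and preserves labels, as well as the presence and absence of edges of types~i) and~ii). As $f$ is injective and preserves nearest common ancestors, $z$ is at or below $x$ exactly if $f(z)$ is at or below $x^f$. In this case, the path from $x^f$ to $f(z)$ is made up of the paths from $u^f$ to $f(u)$, where $u$ runs through the path from $x$ to $z$. The least label on each such piece is $l(u)$. Hence, $z$ is visible from $x$ exactly if $f(z)$ is visible from $x^f$, and our map is an embedding. By Lemma~\ref{lem:decorated}, Theorem~\ref{thm:Friedman}, and Lemma~\ref{lem:closure}, the class $\cC$ is lwqo.

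Finally, we construct a decomposition of $G(T)$. Let $B_y$ consist of $z$ and $p_z$ for all $z$ at or below $y$, and of $s_z$ for all $z$ strictly below $y$. To build $B_y$, unite the sets $B_x\cup\{s_x\}$ for the children $x$ of $y$ one at a time, then add $p_y$, and then add $y$. Let $U$ be a set that arises in this process. If a node $z\in U$ has a neighbour outside $U$, then it is visible from $y$, and its neighbours outside $U$ are determined by $l(z)$. All other vertices of $U$ with a neighbour outside have the same outside neighbourhood, namely $\{p_y\}$ before $p_y$ is added and $\{y\}$ afterwards. So $M[U,V\setminus U]$ has at most $n+1$ distinct nonzero rows. Rank-width does not increase when we pass to induced subgraphs.
\end{proof}

The remaining lower bounds rely on a generalization of disjoint unions.

\begin{definition}
Let $B\subseteq k\times k$. We consider graphs in which every vertex $u$ has a \emph{colour} $c(u)\in k$ and possibly a further label, both to be preserved by embeddings. The \emph{sum} $G_1\oplus\dots\oplus G_m$ arises from the disjoint union by joining $u\in G_i$ to $v\in G_j$ whenever $i<j$ and $(c(u),c(v))\in B$. A graph is \emph{indecomposable} if it is not the sum of two graphs.
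\end{definition}

This operation is associative. For $B=\emptyset$, the indecomposable graphs are the connected ones.

\begin{lemma}\label{lem:sum}
Let $\beta\mapsto G_\beta$ be a quasi-embedding of an ordinal $\alpha\geq1$ into the indecomposable graphs. Then $\omega^\alpha$ quasi-embeds into the finite sums of the graphs $G_\beta$.
\end{lemma}

\begin{proof}
The nonzero ordinals below $\omega^\alpha$ have order type $\omega^\alpha$. Send such an ordinal, with Cantor normal form $\omega^{\beta_1}+\dots+\omega^{\beta_m}$, to $G_{\beta_1}\oplus\dots\oplus G_{\beta_m}$. Consider an embedding of this graph into $G_{\gamma_1}\oplus\dots\oplus G_{\gamma_n}$. The preimages of the summands split each $G_{\beta_i}$ into a sum. So $G_{\beta_i}$ is mapped into a single summand $G_{\gamma_{g(i)}}$, and we get $\beta_i\leq\gamma_{g(i)}$. In case of equality, the image fills the whole summand, so no other index has the same value under $g$. For each $j$, the natural sum of the ordinals $\omega^{\beta_i}$ with $g(i)=j$ is therefore at most $\omega^{\gamma_j}$. Taking the natural sum over all $j$ proves the claim.
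\end{proof}

\begin{proposition}\label{prop:lowerlinear}
For every $w\geq1$, there is a hereditary lwqo class $\cC$ of linear rank-width at most $w$ with $o^+(\cC)\geq\omega_{2w+2}$.
\end{proposition}

\begin{proof}
For graphs $G_1,\dots,G_m$ with $m\geq1$, let $[G_1,\dots,G_m]$ be their disjoint union together with a clique $z_1,\dots,z_m$. The vertex $z_k$ is adjacent to all of $G_i$ if $k\leq i$, and to none of $G_i$ otherwise. This graph is connected. Let $\cF_0$ consist of the graph with one vertex, and let $\cF_{t+1}$ consist of all $[G_1,\dots,G_m]$ with $G_i\in\cF_t$. Let $\cC$ be the hereditary closure of the disjoint unions of graphs from $\cF_w$.

Enumerate $[G_1,\dots,G_m]$ in the order $z_1,G_1,z_2,G_2,\dots$. Each $z_k$ is adjacent to all later vertices, and a vertex of $G_i$ has no later neighbour outside $G_i$. By induction, the graphs in $\cF_t$ have linear rank-width at most $t$. So those in $\cC$ have linear rank-width at most $w$. Pairing each $G_i$ with the label of $z_i$ gives a quasi-embedding $\cF_{t+1}[q]\to(q\times\cF_t[q])^*$, where $q$ is ordered by equality. Hence, all $\cF_t$ are lwqo, and so is $\cC$. By Proposition~\ref{prop:upperlinear}, all order types in this proof lie below $\varepsilon_0$.

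Conversely, send a nonempty sequence $G_1,\dots,G_m$ in $\cF_t[q]$ to $[G_1,\dots,G_m]\in\cF_{t+1}[q+1]$, where the vertices $z_k$ get the label $q$. An embedding into $[H_1,\dots,H_n]$ sends $z_k$ to some $z_{f(k)}$. As $G_i$ is connected, it sends $G_i$ into a single $H_{g(i)}$. Comparing adjacencies shows that $f(k)\leq g(i)$ is equivalent to $k\leq i$. We get $g(i)<f(i+1)\leq g(i+1)$, so $g$ witnesses Higman's order. Thus,
\[
o(\cF_{t+1}[q+1])\geq o(\cF_t[q]^*).
\]
Starting from $o^+(\cF_0)=\omega$, Theorem~\ref{thm:known} yields $o^+(\cF_t)\geq\omega_{2t+1}$. Finally, Lemma~\ref{lem:sum} with $B=\emptyset$ gives $o(\cC[q])\geq\omega^{o(\cF_w[q])}$, and the claim follows.
\end{proof}

It remains to show that every class of unbounded linear rank-width reaches $\varepsilon_0$. We use the following observation twice. Let $U_1,\dots,U_p$ partition the vertex set of $G$. If $\lrw(G[U_i])\leq h$ and $\rho(U_1\cup\dots\cup U_i)\leq c$ hold for all $i$, then
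\begin{equation}\label{eq:concat}
\lrw(G)\leq h+2c.
\end{equation}
To see this, concatenate optimal enumerations of the parts. In a cut that runs through $U_i$, the rows from earlier parts have rank at most $c$. The same holds for the columns from later parts, and the remaining block has rank at most $h$.

\begin{lemma}\label{lem:manysummands}
Let $\cC$ be a hereditary class of rank-width at most $w$ and of unbounded linear rank-width. Put $k:=2^w$. There is a relation $B\subseteq k\times k$ such that, for every $h$, the class $\cC[k]$ contains a sum of $h$ graphs that all have linear rank-width at least $h$.
\end{lemma}

\begin{proof}
Fix $h,m\geq1$, and take $G\in\cC$ with $\lrw(G)>h+2(m+1)w$, together with a decomposition of width at most $w$. Call a node $x$ \emph{heavy} if $\lrw(G[A_x])\geq h$, and \emph{light} otherwise. Leaves are light, and ancestors of heavy nodes are heavy. We claim that there are $m$ pairwise incomparable heavy nodes.

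Suppose not. By swapping children, we can arrange that a right child is only heavy if its sibling is. List the maximal light nodes $y_1,\dots,y_p$ from left to right. The set $A_{y_1}\cup\dots\cup A_{y_i}$ is the union of $A_{y_i}$ and the sets $A_z$, where $z$ runs through the left siblings of nodes on the path from the root to $y_i$. These nodes $z$ are pairwise incomparable. All of them are heavy, except possibly the sibling of $y_i$. So we have a union of at most $m+1$ sets, and its cut-rank is at most $(m+1)w$. By \eqref{eq:concat}, this contradicts the choice of $G$.

Let $x_1,\dots,x_m$ be pairwise incomparable heavy nodes. For each $i$, there are at most $k$ different rows $u|_{x_i}$. Number them to colour $A_{x_i}$ by elements of $k$. For $i<j$, adjacency between $A_{x_i}$ and $A_{x_j}$ depends only on the colours, so it is described by some $B_{ij}\subseteq k\times k$. If $m$ is large enough, Ramsey's theorem yields $h$ indices on which $B_{ij}$ is constant. The corresponding sets induce the desired sum for this $h$. One relation occurs for infinitely many $h$, and by heredity it works for all $h$.
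\end{proof}

\begin{proposition}\label{prop:converse}
A hereditary lwqo class $\cC$ of unbounded linear rank-width satisfies $o^+(\cC)\geq\varepsilon_0$.
\end{proposition}

\begin{proof}
A wqo has no infinite strictly descending sequence of downward closed subsets. We may thus assume that all proper hereditary subclasses of $\cC$ have bounded linear rank-width. By Theorem~\ref{thm:DMT}, the rank-width of $\cC$ is bounded. Take $k$ and $B$ from Lemma~\ref{lem:manysummands}, and put
\[
\cX:=\{H\in\cC[k]\mid\text{all finite sums }H\oplus\dots\oplus H\text{ lie in }\cC[k]\}.
\]
This class is closed under induced subgraphs.

We claim that $\cX$ has unbounded linear rank-width. Given $h$, the members of $\cC[k]$ with linear rank-width at least $h$ have only finitely many minimal elements, up to isomorphism. By Lemma~\ref{lem:manysummands}, there are arbitrarily long sums in $\cC[k]$ in which every summand contains one of them. By the pigeonhole principle and heredity, one of these minimal elements lies in $\cX$.

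Every member of $\cX$ is a sum of indecomposable members of $\cX$, and the cuts between summands have rank at most $k$. By \eqref{eq:concat}, the indecomposable members have unbounded linear rank-width as well. Since $\cC[k]$ is a wqo, we find indecomposable graphs $H_0\leq H_1\leq\dots$ in $\cX$ whose linear rank-width tends to infinity. They have two properties:
\begin{enumerate}[label=\roman*)]
\item Every finite sum of graphs $H_i$ lies in $\cC[k]$, since it embeds into a sum of copies of the largest one.
\item If colours are ignored, every graph in $\cC$ embeds into some $H_i$. This follows from the minimality of $\cC$.
\end{enumerate}

Now fix $q$ and a quasi-embedding $\beta\mapsto G_\beta$ of $o(\cC[q])$ into $\cC[q]$. Using~ii), choose a copy of the underlying graph of $G_\beta$ in some $H_i$. Keep the colours of $H_i$, and give each vertex a further label: its label in $G_\beta$ if it belongs to the copy, and $q$ otherwise. The resulting graph $G_\beta^+$ is indecomposable. An embedding $G_\beta^+\to G_\gamma^+$ restricts to an embedding $G_\beta\to G_\gamma$, so $\beta\mapsto G^+_\beta$ is a quasi-embedding. By~i), all finite sums of these graphs lie in $\cC[k(q+1)]$. Lemma~\ref{lem:sum} yields
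\[
o(\cC[k(q+1)])\geq\omega^{o(\cC[q])}.
\]
By iteration, we get $o^+(\cC)\geq\omega_n$ for every $n$.
\end{proof}

We can now collect our results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:width}]
Theorem~\ref{thm:width}~a) follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}. Theorem~\ref{thm:width}~b) follows from Propositions~\ref{prop:upperlinear} and~\ref{prop:lowerlinear}.

By Theorem~\ref{thm:DMT}, a hereditary lwqo class $\cC$ has rank-width at most $w$ for some $w$. Hence, $o^+(\cC)\leq\theta_{w+4}<\buch$. The equivalence in Theorem~\ref{thm:main}~b) is given by Propositions~\ref{prop:upperlinear} and~\ref{prop:converse}.

Finally, let $\alpha<\buch$. By Theorem~\ref{thm:Friedman} and Proposition~\ref{prop:lower}, there are an lwqo class $\cD$ and a number $q$ with $o(\cD[q])>\alpha$. If $\alpha<\varepsilon_0$, then Proposition~\ref{prop:lowerlinear} provides such a class of bounded linear rank-width. In both cases, Lemma~\ref{lem:unlabel} yields the required hereditary class $\cC$ with $o(\cC)>\alpha$.
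\end{proof}

\begin{thebibliography}{99}

\bibitem{BO}
M.~Boja\'nczyk and P.~Ohlmann, \emph{Graphs of unbounded linear cliquewidth must transduce all trees}, preprint, 2025.

\bibitem{BOV}
R.~Brignall, M.~Opler, and V.~Vatter, \emph{Linear clique-width and modular decomposition}, 2026, arXiv:2602.22089.

\bibitem{Buchholz}
W.~Buchholz, \emph{A new system of proof-theoretic ordinal functions}, Ann. Pure Appl. Logic \textbf{32} (1986), 195--207.

\bibitem{DRT}
J.~Daligault, M.~Rao, and S.~Thomass\'e, \emph{Well-quasi-order of relabel functions}, Order \textbf{27} (2010), 301--315.

\bibitem{dJP}
D.~H.~J. de~Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. (Proceedings) \textbf{80} (1977), 195--207.

\bibitem{DL}
M.~Dumas and A.~Lopez, \emph{Well-quasi-ordered classes of bounded clique-width}, LICS 2026, LIPIcs, vol.~380, 2026, pp.~38:1--38:24, arXiv:2601.18571.

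\bibitem{DMT}
J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk, \emph{Hereditary 2-WQO graph classes have bounded clique-width}, 2026, arXiv:2607.10939.

\bibitem{Freund}
A.~Freund, \emph{Impredicativity and trees with gap condition: A second course on ordinal analysis}, 2022, arXiv:2204.09321.

\bibitem{GGW}
J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle, \emph{Branch-width and well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser. B \textbf{84} (2002), 270--290.

\bibitem{Higman}
G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{KKKO}
M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and S.~Oum, \emph{Obstructions for matroids of path-width at most $k$ and graphs of linear rank-width at most $k$}, J. Combin. Theory Ser. B \textbf{160} (2023), 15--35.

\bibitem{Lopez}
A.~Lopez, \emph{Labelled well quasi ordered classes of bounded linear clique-width}, 2024, arXiv:2405.10894.

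\bibitem{Oum}
S.~Oum, \emph{Rank-width and well-quasi-ordering}, SIAM J. Discrete Math. \textbf{22} (2008), 666--682.

\bibitem{OS}
S.~Oum and P.~Seymour, \emph{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B \textbf{96} (2006), 514--528.

\bibitem{Pouzet72}
M.~Pouzet, \emph{Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{274} (1972), A1677--A1680.

\bibitem{Pouzet24}
M.~Pouzet, \emph{Well-quasi-ordering and embeddability of relational structures}, Order \textbf{41} (2024), 183--278.

\bibitem{PS}
M.~Pouzet and M.~Sobrani, \emph{The order type of the collection of finite series-parallel posets}, Discrete Math. \textbf{265} (2003), 189--211.

\bibitem{RS}
N.~Robertson and P.~D. Seymour, \emph{Graph minors. IV. Tree-width and well-quasi-ordering}, J. Combin. Theory Ser. B \textbf{48} (1990), 227--254.

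\bibitem{Schmidt}
D.~Schmidt, \emph{Well-partial orderings and their maximal order types}, Habilitationsschrift, Heidelberg, 1979.

\bibitem{SS}
K.~Sch\"utte and S.~G. Simpson, \emph{Ein in der reinen Zahlentheorie unbeweisbarer Satz \"uber endliche Folgen von nat\"urlichen Zahlen}, Arch. Math. Logik Grundlag. \textbf{25} (1985), 75--89.

\bibitem{Simpson}
S.~G. Simpson, \emph{Nonprovability of certain combinatorial properties of finite trees}, Harvey Friedman's research on the foundations of mathematics, Stud. Logic Found. Math., vol.~117, North-Holland, 1985, pp.~87--117.

\bibitem{Uftring}
P.~Uftring, \emph{Maximal order types for sequences with gap condition}, 2025, arXiv:2507.21877.

\bibitem{Weiermann}
A.~Weiermann, \emph{A computation of the maximal order type of the term ordering on finite multisets}, Mathematical theory and computational practice, Lecture Notes in Comput. Sci., vol.~5635, Springer, 2009, pp.~488--498.

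\end{thebibliography}

\end{document}
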